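\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}[1]{\mathcal{O}\!\left(#1\right)}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\tSA}{t_{\SA}}
\newcommand{\CSA}{\lvert\mathrm{CSA}\rvert}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathsf{b}}
\newcommand{\E}{\mathsf{e}}

\title{Parallel Pattern Matching in Suffix Arrays without a Merge Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fischer, K\"oppl, and Kurpicz showed that $\Oh{n}$ bits on top of the suffix array of a text of length $n$ let a CREW-PRAM with $p\le m$ processors find the suffix array interval of a pattern of length $m$ in $\Oh{\frac mp+\lg p+\lg\lg p\cdot\lg\lg n}$ time.
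We give a simpler proof, which needs no suffix tree, no heavy paths, no $y$-fast tries, and no merging of intervals.
It also gives better bounds in the same space: $\Oh{\frac mp+\lg p+\lg\lg n}$ time and $\Oh{m+\lg\lg n}$ work.
One hash table confines the endpoints of the interval to two short windows, and a parallel version of the Manber--Myers search finds them there.
Independently, we give a short proof of their bounds for merging two suffix array intervals.
\end{abstract}

\section{Introduction}
The problem of this paper is to answer a single pattern matching query with $p$ processors of a \emph{concurrent read exclusive write parallel random access machine} (CREW-PRAM).
The text is static and indexed by a suffix array~\cite{MM}, which may be compressed.
The answer is the interval of suffix array positions whose suffixes begin with the pattern.

Fischer, K\"oppl, and Kurpicz~\cite{FKK} cut the pattern into $p$ pieces, locate each piece, and merge the resulting intervals along a binary tree.
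Most of their proof goes into making one merge fast.
It uses a compressed suffix tree and its heavy path decomposition, a structure for child queries, three further families of $y$-fast tries, a case distinction between heavy and light nodes, and parallel queries on the tries.

We keep the pattern in one piece and proceed in two steps.
First, a binary search over the prefixes of the pattern, guided by a hash table, yields two windows of about $\lg^2 n$ suffix array positions each.
If the pattern occurs, these windows contain the endpoints of its interval.
Second, we search each window with $p$ pivots per round.
A knock-out tournament finds the suffix that agrees longest with the pattern, and only this suffix is scanned.

\subsection{Our Results}
Let the (compressed) suffix array take $\CSA$ bits and have access time $\tSA$.
The main theorem of~\cite[Section~4]{FKK} provides an index of $\CSA+\Oh{n}$ bits with which $p\le m$ processors compute the interval of a pattern of length $m$ in
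\begin{equation}\label{eq:old}
\begin{aligned}
&\Oh{\tSA\left(\tfrac mp+\lg p+\lg\lg p\cdot\lg\lg n\right)}\text{ time and}\\
&\Oh{\tSA\bigl(m+\min(p,\lg n)\,(\lg p+\lg\lg p\cdot\lg\lg n)\bigr)}\text{ work.}
\end{aligned}
\end{equation}
Throughout, $\lg x$ means $\max(1,\log_2x)$, so that such bounds make sense for small $p$.

In the same model and space, Theorem~\ref{thm:exact} achieves $\Oh{\tSA(\frac mp+\lg p+\lg\lg n)}$ time and $\Oh{\tSA(m+\lg\lg n)}$ work, which implies~\eqref{eq:old}.
Queries are deterministic and always correct, and the bounds hold in the worst case.
The proof rests on three standard tools: longest common prefix queries and perfect hashing, both also used in~\cite{FKK}, and parallel prefix computation.

Merging intervals is useful in its own right, for instance in the approximate matching algorithms of~\cite{FKK}, which we do not revisit.
We therefore also reprove the merging bounds of~\cite{FKK} (Theorem~\ref{thm:merge}), with dyadic intervals in place of the suffix tree.
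The proof of Theorem~\ref{thm:exact} does not depend on this.

\subsection{Related Work}
Russo et al.~\cite{RNO} studied parallel queries on compressed indexes.
Jekovec and Brodnik~\cite{JB} search a suffix tree in $\Oh{\frac mp\lg p}$ time using $\Oh{n\lg p}$ words.
Christiansen and Farach-Colton~\cite{CF} obtain $\Oh{\lg m}$ time and $\Oh{m}$ work by computing Karp--Rabin fingerprints~\cite{KR} of the pattern in parallel, as we also do.
Their index takes a linear number of words rather than bits, so it does not give the theorem of~\cite{FKK}.

Our ingredients are known, and our contribution is to combine them into a short proof within $\Oh{n}$ bits.
The binary search on prefix lengths in Section~\ref{sec:windows} is that of Waldvogel et al.~\cite{WVTP}.
Applied to sampled suffixes, it is a plain variant of the z-fast trie of Belazzougui et al.~\cite{BBPV09,BBPV10}, and Lemma~\ref{lem:ends} corresponds to their use of exit nodes for predecessor search~\cite{BBV}.
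The search in Section~\ref{sec:exact} resumes comparisons behind the prefix matched so far, following Manber and Myers~\cite{MM}.
It scans one string per multiway step, like the string B-tree of Ferragina and Grossi~\cite{FG}.
We replace their stored blind tries by duels in the style of Vishkin~\cite{Vis}.

Merging by binary search appears in Huynh et al.~\cite{HHLS}.
Speeding it up by predecessor search on shifted ranks goes back to Cole et al.~\cite{CGL} and, with sampling, to Lam et al.~\cite{LSW} and~\cite{FKK}.
These works decompose a tree into heavy paths, as do the related structures for substring concatenation in~\cite{Bille,GG}.
Section~\ref{sec:merge} keeps the sampled predecessor search and replaces the decomposition.

\section{Preliminaries}
The text $T[1..n]$ and the pattern $P[1..m]$ are strings over $[0..\sigma-1]$, where $\sigma=n^{\Oh{1}}$.
We assume that $T$ ends with a smallest character \$ that occurs nowhere else in $T$ and in no pattern; appending such a character only shifts the suffix array by one position.
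We may also assume $1\le p\le m<n$, since longer patterns do not occur.
Arithmetic on $\Oh{\lg n}$-bit integers takes constant time.

The \emph{suffix array} $\SA$ lists the starting positions of the suffixes of $T$ in lexicographic order.
We write $S_i:=T[\SA[i]..n]$, so that $S_1<\dots<S_n$.
The \emph{interval} of a string $\alpha$ is $\I(\alpha):=\{i:\alpha\text{ is a prefix of }S_i\}$.
A nonempty interval $\J$ has the \emph{endpoints} $\B(\J):=\min\J$ and $\E(\J):=\max\J$.
By $\lcp(X,Y)$ we denote the length of the longest common prefix of two strings.
Every string lying lexicographically between $X$ and $Y$ also begins with this prefix.

\subsection{Compressed Suffix Arrays}
We treat the underlying index as a black box of $\CSA$ bits that returns an entry of $\SA$, $\SA^{-1}$, or $T$ in $\Oh{\tSA}$ time.
This is the model of~\cite{FKK}, where the characters of $T$ are read as edge labels.

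\begin{lemma}[\cite{Sad}, see also~\cite{FH}]\label{lem:lcp}
With $\Oh{n}$ additional bits, one processor can compute $\lcp(S_i,S_j)$ from $i$ and $j$ in $\Oh{\tSA}$ time.
\end{lemma}

\subsection{Integer Dictionaries and Prefix Computation}
\begin{lemma}[\cite{FKS}]\label{lem:hash}
A static set of $s$ distinct keys with associated values, all of $\Oh{\lg n}$ bits, can be stored in $\Oh{s\lg n}$ bits such that testing for a key and retrieving its value take constant worst-case time.
\end{lemma}

\begin{lemma}[\cite{LF}]\label{lem:prefix}
Given $x_1,\dots,x_s$ and an associative constant-time operation $\circ$, we can compute all products $x_1\circ\dots\circ x_j$ with $p$ processors in $\Oh{\frac sp+\lg p}$ time.
\end{lemma}

Sums and minima are special cases. Finally, $\log_2\frac mp\le\frac mp$ gives
\begin{equation}\label{eq:lgm}
\lg m\le\tfrac mp+\lg p .
\end{equation}

\section{Suffix Array Interval Narrowing}\label{sec:windows}
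In this section we confine the endpoints of $\I(P)$ to two windows of length at most $\Delta:=\lceil\lg^2n\rceil$.
We sample every $\Delta$-th suffix and look for a prefix of $P$ that reaches past all places on $P$ where two consecutive samples part.

To avoid searching in the alphabet, we work with bits.
Let $\overline X$ be the string $X$ with each character written in $w:=\lceil\lg\sigma\rceil$ bits.
Then $\overline{S_1}<\dots<\overline{S_n}$, and none of these strings is a prefix of another.
For a bit string $z$, let $\overline\I(z)$ be the interval of all $i$ such that $z$ is a prefix of $\overline{S_i}$.
We call $z$ \emph{valid} if this interval is nonempty.
Note that $\overline\I(\overline P)=\I(P)$.

\subsection{Samples and Branches}
The \emph{samples} are the multiples of $\Delta$ in $[1..n]$.
For consecutive samples $s$ and $s+\Delta$, let $u$ be the longest common prefix of $\overline{S_s}$ and $\overline{S_{s+\Delta}}$.
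These two strings begin with $u0$ and $u1$, respectively, and we call $u0$ and $u1$ \emph{branches}.
There are at most $2n/\Delta$ branches, and all of them are valid.

\begin{lemma}\label{lem:ends}
Suppose that $P$ occurs in $T$.
Let $z$ be a prefix of $\overline P$ such that no longer prefix of $\overline P$ is a branch.
Then each endpoint of $\I(P)$ is among the first $\Delta$ or the last $\Delta$ positions of $\overline\I(z)$.
\end{lemma}
\begin{proof}
We have $\I(P)\subseteq\overline\I(z)$.
Assume that the claim fails for an endpoint $i$, so that $[i-\Delta..i+\Delta]\subseteq\overline\I(z)$.
In this range, choose consecutive samples with $s<i\le s+\Delta$ if $i$ is the left endpoint, and with $s\le i<s+\Delta$ otherwise.
Both samples lie in $\overline\I(z)$, and at least one lies outside $\I(P)$.
Hence the longest common prefix $u$ of $\overline{S_s}$ and $\overline{S_{s+\Delta}}$ begins with $z$, but not with $\overline P$.
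Since $u$ and $\overline P$ are both prefixes of $\overline{S_i}$, it follows that $u$ is a proper prefix of $\overline P$.
So one of the branches $u0$ and $u1$ is a prefix of $\overline P$ longer than $z$, a contradiction.
\end{proof}

\subsection{The Precomputed Table}
The \emph{fingerprint} $\varphi(z)$ of a bit string $z$ is the number with binary representation $1z$, taken modulo a prime $q$.
When building the index, we fix $q$ such that distinct valid strings have distinct fingerprints.
There is such a prime of $\Oh{\lg n}$ bits.
Indeed, there are at most $n^4w^2$ pairs of valid strings.
The two numbers of a pair differ by a positive integer below $2^{nw+1}$, which has at most $nw$ prime divisors.
So one of the first $n^5w^3+1$ primes divides none of the differences.

Let $Z$ consist of the empty string and, for every branch $y$ and every $k\ge0$, the prefix of $y$ of length $2^k\lfloor|y|/2^k\rfloor$.
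A branch has length at most $nw$ and thus contributes $\Oh{\lg n}$ strings, all valid.
Hence $|Z|=\Oh{n/\lg n}$.
For each $z\in Z$ we store the endpoints of $\overline\I(z)$ under the key $\varphi(z)$.
By Lemma~\ref{lem:hash}, this table takes $\Oh{n}$ bits.

\begin{lemma}\label{lem:windows}
With this table, $p$ processors can compute in $\Oh{\frac mp+\lg p+\lg\lg n}$ time two intervals $\W_1,\W_2\subseteq[1..n]$ of length at most $\Delta$ such that, if $P$ occurs in $T$, both endpoints of $\I(P)$ lie in $\W_1\cup\W_2$.
\end{lemma}
\begin{proof}
Appending $r\le w$ bits of value $v$ to a string changes its fingerprint by the map $x\mapsto(2^rx+v)\bmod q$.
Affine maps modulo $q$ can be composed in constant time.
So Lemma~\ref{lem:prefix} yields the fingerprints of all strings $\overline{P[1..j]}$ in $\Oh{\frac mp+\lg p}$ time.
By appending fewer than $w$ further bits, we then get the fingerprint of any prefix of $\overline P$ in constant time.

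One processor now sets $\ell:=0$ and does the following for $k=\lfloor\log_2(mw)\rfloor,\dots,1,0$:
\begin{center}
if $\ell+2^k\le mw$ and $\varphi(\overline P[1..\ell+2^k])$ is a key of the table, increase $\ell$ by $2^k$.
\end{center}
This takes $\Oh{\lg m+\lg\lg n}$ time, which is within the claimed bound by~\eqref{eq:lgm}.
Let $z:=\overline P[1..\ell]$ for the final $\ell$.
Then $\varphi(z)$ is a key.
We return the first $\Delta$ and the last $\Delta$ positions of the interval stored under it (the whole interval, if it is shorter).

Suppose that $P$ occurs in $T$.
Then all prefixes of $\overline P$ are valid, so a lookup succeeds exactly if the prefix is in $Z$, and the stored interval is $\overline\I(z)$.
By Lemma~\ref{lem:ends}, it remains to rule out a branch $y$ that is a prefix of $\overline P$ with $|y|>\ell$.
Let $k$ be the highest binary digit in which $|y|$ and $\ell$ differ; it is $1$ in $|y|$ and $0$ in $\ell$.
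The loop fixes the digits of $\ell$ from the top, so iteration $k$ tested the prefix of length $2^k\lfloor|y|/2^k\rfloor$.
This prefix is in $Z$, so digit $k$ of $\ell$ was set, a contradiction.
\end{proof}

\section{Parallel Exact Pattern Matching}\label{sec:exact}
It remains to search a window. The next lemma does so for every pattern, whether or not it occurs.

\begin{lemma}\label{lem:search}
Given the structure of Lemma~\ref{lem:lcp} and an interval $\W\subseteq[1..n]$, we can compute $\W\cap\I(P)$ with $p$ processors in $\Oh{\tSA(\frac mp+\lg p+\lg|\W|)}$ time.
\end{lemma}
\begin{proof}
Let $h(i):=\lcp(P,S_i)$.
If $h(i)=m$, then $i\in\I(P)$.
Otherwise we call $i$ \emph{small} or \emph{large}, according to whether $S_i[h(i)+1]$ is smaller or larger than $P[h(i)+1]$.
The small positions come first, then those of $\I(P)$, then the large ones.
We show how to find where the small positions of $\W$ end; the large ones are handled symmetrically.

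The suffixes $S_i$ and $S_j$ both agree with $P$ on the first $\min(h(i),h(j))$ characters.
If $h(i)\ne h(j)$, exactly one of them agrees with $P$ on the next character. Thus
\begin{equation}\label{eq:lcp}
\lcp(S_i,S_j)\ge\min(h(i),h(j)),\quad\text{with equality if }h(i)\ne h(j).
\end{equation}
In a \emph{duel} between $i$ and $j$, we compute $\ell:=\lcp(S_i,S_j)$.
If $S_i[\ell+1]$ and $P[\ell+1]$ exist and are equal, $i$ wins; otherwise $j$ wins.
A duel takes $\Oh{\tSA}$ time.
By~\eqref{eq:lcp}, if $h(i)\ne h(j)$, the position with the larger $h$-value wins.

We maintain a range of undecided positions, a \emph{champion} $c$, and a number $g\le h(c)$.
Initially the range is $\W$, the champion is arbitrary, and $g=0$.
In each round we choose at most $p$ evenly spaced \emph{pivots} in the range, such that each remaining gap is shorter than the range by a factor of at least $p+1$.
With $\lambda:=\lceil\lg p\rceil$, the round continues as follows.
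\begin{enumerate}
\item Play a knock-out tournament of duels among the pivots and $c$, and make the winner the new $c$.
Then $g\le h(c)$ still holds, and $h(i)\le h(c)$ for every pivot $i$.
\item Raise $g$ to $h(c)$ by comparing $P$ with $S_c$ from position $g+1$ on, in \emph{chunks} of $p\lambda$ characters, until a chunk contains a mismatch.
Positions beyond the end of either string count as mismatches.
Each processor inspects $\lambda$ characters of a chunk, and a minimum computation finds the first mismatch.
\item For every pivot $i$, \eqref{eq:lcp} now gives $h(i)=\min(g,\lcp(S_i,S_c))$.
So one processor per pivot can decide whether it is small.
Count the small pivots, and continue with the gap behind the last of them (the first gap, if there is none).
\end{enumerate}
After $R\le1+\log_{p+1}|\W|$ rounds the range is empty and the boundary is found.
Steps 1 and 3 take $\Oh{\tSA\lambda}$ time, and so does each chunk.
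Every chunk but the last of its round raises $g$ by $p\lambda$.
Since $g$ never decreases and never exceeds $m$, there are at most $R+m/(p\lambda)$ chunks in total.
The time is therefore $\Oh{\tSA(R\lambda+\frac mp)}$, and $R\lambda=\Oh{\lg p+\lg|\W|}$.
\end{proof}

\begin{theorem}\label{thm:exact}
Every text of length $n$ has an index of $\CSA+\Oh{n}$ bits with which a CREW-PRAM with $p\le m$ processors computes the suffix array interval of any pattern of length $m$ in $\Oh{\tSA(\frac mp+\lg p+\lg\lg n)}$ time and $\Oh{\tSA(m+\lg\lg n)}$ work.
In particular, the bounds~\eqref{eq:old} hold.
\end{theorem}
\begin{proof}
The index consists of the suffix array, the structure of Lemma~\ref{lem:lcp}, and the table of Section~\ref{sec:windows}.
We compute $\W_1$ and $\W_2$ by Lemma~\ref{lem:windows} and intersect each with $\I(P)$ by Lemma~\ref{lem:search}.
If both intersections are empty, then $P$ does not occur.
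Otherwise $P$ occurs, and the smallest and the largest position found are the endpoints of $\I(P)$.
Since $\lg\Delta=\Oh{\lg\lg n}$, the time is as claimed.

To bound the work as well, let $L:=\lg m+\lg\lg n$ and run this algorithm on only $p':=\min(p,\lceil m/L\rceil)$ processors.
As $\lg p'\le L$, it takes $\Oh{\tSA(\frac m{p'}+L)}$ time.
This is still within the claimed bound, by $\frac m{p'}\le\frac mp+L$ and~\eqref{eq:lgm}.
The work is at most $p'$ times the running time.
Since $p'L\le m+L$, this is $\Oh{\tSA(m+L)}=\Oh{\tSA(m+\lg\lg n)}$.
\end{proof}

\section{Suffix Array Interval Merging}\label{sec:merge}
This section is independent of the previous two.
Let $\Psi^k[i]:=\SA^{-1}[\SA[i]+k]$, so that $S_{\Psi^k[i]}$ is $S_i$ without its first $k$ characters.
We need two classical facts.
\begin{itemize}
\item If a monotone predicate on $N$ values can be evaluated in time $t$, then $p$ processors find the place where it switches in $\Oh{t(1+\lg N/\lg p)}$ time~\cite{Snir}. We call this a \emph{search}.
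\item A static $x$-fast trie~\cite{Wil} stores keys from $[1..n]$, with their values, in $\Oh{\lg^2n}$ bits per key.
It finds the smallest key that is at least a given number by one search over $\Oh{\lg n}$ prefix lengths, with $t=\Oh{1}$, and constantly many further steps.
\end{itemize}

\begin{theorem}\label{thm:merge}
With $\CSA+\Oh{n}$ bits, $p\ge1$ processors can compute $\I(\alpha\beta)$ from $\I(\alpha)$, $\I(\beta)$, and $|\alpha|$ in $\Oh{\tSA(1+\frac{\lg\lg n}{\lg p})}$ time and $\Oh{\tSA\min(p,\lg n)(1+\frac{\lg\lg n}{\lg p})}$ work.
\end{theorem}
\begin{proof}
Let $D$ be a power of two with $\lg^3n\le D<2\lg^3n$.
An interval is \emph{dyadic} if it has the form $[j2^k+1..(j+1)2^k]$.
For every dyadic $\J\subseteq[1..n]$ longer than $D$, we store $d_\J:=\lcp(S_{\B(\J)},S_{\E(\J)})$ and an $x$-fast trie that holds each multiple $i\in\J$ of $D$ under the key $\Psi^{d_\J}[i]$.
A position lies in $\Oh{\lg n}$ such intervals, so the space is $\Oh{\frac nD\lg^3n}=\Oh{n}$ bits.

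We may assume that both input intervals are nonempty.
Call $i\in\I(\alpha)$ \emph{high} for a number $x$ if $\Psi^{|\alpha|}[i]\ge x$.
Then $\I(\alpha\beta)$ consists of the positions that are high for $\B(\I(\beta))$ but not for $\E(\I(\beta))+1$.
No position is high for $n+1$.
For $x\le n$, being high means $S_i\ge\alpha S_x$, which is monotone in $i$.
So it suffices to find the first high position for a given $x\le n$.

Write $\I(\alpha)=[l+1..r]$ and $K:=\lfloor\log_2(r-l)\rfloor$.
Take the numbers $2^k\lceil l/2^k\rceil$ for $k=0,\dots,K$, followed by $2^k\lfloor r/2^k\rfloor$ for $k=K,\dots,0$.
They form a nondecreasing sequence from $l$ to $r$ that cuts $\I(\alpha)$ into dyadic intervals.
We search for its first high term, regarding $l$ as not high.
If there is none, no position is high.
Otherwise this term ends a dyadic interval $\J\subseteq\I(\alpha)$ that contains the first high position.
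If $|\J|\le D$, we search $\J$ directly, and if $\B(\J)$ is high, it is the answer.

In the remaining case $S_{\B(\J)}<\alpha S_x\le S_{\E(\J)}$.
Hence $\alpha S_x$ begins with the longest common prefix $\gamma$ of these two suffixes, which has length $d_\J\ge|\alpha|$ and contains no \$.
So $\alpha S_x=\gamma S_y$ for $y:=\Psi^{d_\J-|\alpha|}[x]$, and $i\in\J$ is high exactly if $\Psi^{d_\J}[i]\ge y$.
Querying the trie of $\J$ with $y$ therefore gives the first high multiple $i$ of $D$ in $\J$; it exists because $\E(\J)$ is a high multiple of $D$.
A last search in $[i-D+1..i]$ finds the answer.

In total we perform constantly many searches, each with $N=\Oh{\lg^3n}$ and $t=\Oh{\tSA}$.
Running them on $\min(p,\lceil\lg n\rceil)$ processors gives both bounds.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BBPV09} D.~Belazzougui, P.~Boldi, R.~Pagh, and S.~Vigna. Monotone minimal perfect hashing: Searching a sorted table with $O(1)$ accesses. In \emph{Proc.\ SODA}, 2009.
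\bibitem{BBPV10} D.~Belazzougui, P.~Boldi, R.~Pagh, and S.~Vigna. Fast prefix search in little space, with applications. In \emph{Proc.\ ESA}, 2010. arXiv:1804.04720.
\bibitem{BBV} D.~Belazzougui, P.~Boldi, and S.~Vigna. Predecessor search with distance-sensitive query time. arXiv:1209.5441, 2012.
\bibitem{Bille} P.~Bille, P.~H. Cording, I.~L. G{\o}rtz, F.~R. Skjoldjensen, H.~W. Vildh{\o}j, and S.~Vind. Dynamic relative compression, dynamic partial sums, and substring concatenation. arXiv:1504.07851, 2015.
\bibitem{CF} A.~R. Christiansen and M.~Farach-Colton. Parallel lookups in string indexes. In \emph{Proc.\ SPIRE}, 2016.
\bibitem{CGL} R.~Cole, L.-A. Gottlieb, and M.~Lewenstein. Dictionary matching and indexing with errors and don't cares. In \emph{Proc.\ STOC}, 2004.
\bibitem{FG} P.~Ferragina and R.~Grossi. The string B-tree: A new data structure for string search in external memory and its applications. \emph{J.~ACM}, 46(2), 1999.
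\bibitem{FH} J.~Fischer and V.~Heun. Space-efficient preprocessing schemes for range minimum queries on static arrays. \emph{SIAM J.~Comput.}, 40(2), 2011.
\bibitem{FKK} J.~Fischer, D.~K\"oppl, and F.~Kurpicz. On the benefit of merging suffix array intervals for parallel pattern matching. In \emph{Proc.\ CPM}, LIPIcs 54, pages 26:1--26:11, 2016. arXiv:1606.02465.
\bibitem{FKS} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J.~ACM}, 31(3), 1984.
\bibitem{GG} M.~Ganardi and P.~Gawrychowski. Pattern matching on grammar-compressed strings in linear time. arXiv:2111.05016, 2021.
\bibitem{HHLS} T.~N.~D. Huynh, W.-K. Hon, T.-W. Lam, and W.-K. Sung. Approximate string matching using compressed suffix arrays. \emph{Theor.\ Comput.\ Sci.}, 352, 2006.
\bibitem{JB} M.~Jekovec and A.~Brodnik. Parallel query in the suffix tree. arXiv:1509.06167, 2015.
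\bibitem{KR} R.~M. Karp and M.~O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J.~Res.\ Dev.}, 31(2), 1987.
\bibitem{LF} R.~E. Ladner and M.~J. Fischer. Parallel prefix computation. \emph{J.~ACM}, 27(4), 1980.
\bibitem{LSW} T.-W. Lam, W.-K. Sung, and S.-S. Wong. Improved approximate string matching using compressed suffix data structures. \emph{Algorithmica}, 51(3), 2008.
\bibitem{MM} U.~Manber and G.~Myers. Suffix arrays: A new method for on-line string searches. \emph{SIAM J.~Comput.}, 22(5), 1993.
\bibitem{RNO} L.~M.~S. Russo, G.~Navarro, and A.~L. Oliveira. Parallel and distributed compressed indexes. In \emph{Proc.\ CPM}, LNCS 6129, pages 348--360, 2010.
\bibitem{Sad} K.~Sadakane. Compressed suffix trees with full functionality. \emph{Theory Comput.\ Syst.}, 41(4), 2007.
\bibitem{Snir} M.~Snir. On parallel searching. \emph{SIAM J.~Comput.}, 14(3), 1985.
\bibitem{Vis} U.~Vishkin. Optimal parallel pattern matching in strings. \emph{Inform.\ Control}, 67, 1985.
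\bibitem{WVTP} M.~Waldvogel, G.~Varghese, J.~Turner, and B.~Plattner. Scalable high speed IP routing lookups. In \emph{Proc.\ SIGCOMM}, 1997.
\bibitem{Wil} D.~E. Willard. Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. \emph{Inform.\ Process.\ Lett.}, 17(2), 1983.
\end{thebibliography}

\end{document}
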